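# Ordering the leaves: a short proof of Zhao's theorem on orderable cataclysms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao proved that a closed, orientable, irreducible 3-manifold carrying a co-orientable taut foliation with orderable cataclysm has left-orderable fundamental group, and that the ends of the leaf space have an invariant linear order. We give a short proof by ordering the leaves themselves. One formula covers all types of branching. The proof needs neither broken curves nor the separate theorem on one-sided branching.

## 1. Introduction

Let $M$ be a connected, closed, orientable, irreducible 3-manifold with a co-orientable taut foliation $\mathcal F$. Let $L$ be the leaf space of the lifted foliation of $\widetilde M$. It is a possibly non-Hausdorff 1-manifold on which $G=\pi_1(M)$ acts. We use the definitions of [Z1].

* A **cataclysm** is a maximal subset of $L$, with at least two points, no two of which are separated by a third point of $L$.
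* The action has **orderable cataclysm** if each cataclysm $\mu$ has a linear order $<_\mu$ preserved by its stabilizer. Choosing one cataclysm in each orbit and translating its order, we may assume that $G$ preserves the whole family $(<_\mu)$.
* A **ray** is an embedding $[0,\infty)\to L$ whose image is not properly contained in that of another such embedding with the same initial point. Two rays are equivalent if they have tails with the same image. An **end** is an equivalence class of rays.

**Theorem A** (Zhao [Z1, Theorem 1.1]). *If $\mathcal F$ has orderable cataclysm, then $\pi_1(M)$ is left-orderable, and the set of ends of $L$ has a $\pi_1(M)$-invariant linear order.*

Zhao states the second conclusion for foliations with two-sided branching. We make no assumption on the branching.

### Previous work

Calegari and Dunfield [CD] introduced orderable cataclysms and used them to construct a *circular* order on ends. The only previous proof of Theorem A that I know is Zhao's. Later work of Camargo-Rios and Lu [CL] quotes his construction.

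That proof treats three types of foliation separately. The $\mathbb R$-covered case is classical. The case of one-sided branching is the main theorem of another paper [Z2], proved using the group of germs at infinity.

For two-sided branching, Zhao constructs a canonical broken curve between any two positive ends and counts its cusps with signs. An analysis of the ways three broken curves can meet shows that the count is additive up to $\pm1$, so its sign orders the positive ends. He then proves that the action on ends is nontrivial and applies the Boyer–Rolfsen–Wiest criterion [BRW, Theorem 3.2]. He also explains how to finish instead by ordering the kernel of this action inside a leaf stabilizer [Z1, §3.3].

Earlier, Dicks and Šunić [DS] had ordered the vertices of an oriented simplicial tree by a similar signed count.

### What is new

We deduce Theorem A from the following statement.

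**Theorem B.** *Let $L$ be a connected, oriented, possibly non-Hausdorff 1-manifold in which the complement of each point has exactly two components. Let a group $G$ act on $L$ by orientation-preserving homeomorphisms, with orderable cataclysm. Then $L$ has a $G$-invariant linear order that increases along positively oriented arcs.*

Conversely, such an order restricts to an order on each cataclysm. So having orderable cataclysm is *equivalent* to having an invariant linear order on the leaves.

We keep one idea from [DS] and [Z1]: an odd, antisymmetric count that is additive up to $\pm1$ defines an order. The simplifications are these.

1. **We order leaves instead of ends.** Left-orderability then follows at once, because a leaf stabilizer is a surface group. This removes the division into three types, the theorem of [Z2], the Boyer–Rolfsen–Wiest criterion, and any discussion of whether an action is nontrivial or faithful.
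2. **The count is a sum of local terms.** No broken curves are constructed. The analysis of how three of them meet is replaced by a majority argument (Lemma 1).
3. **Finiteness and oddness of the count follow from connectedness of $L$.**

The proof of Theorem B cites nothing. To deduce Theorem A we use only two classical facts, both also used in [Z1].

* **(F1)** The leaves of $\mathcal F$ are $\pi_1$-injective, and $L$ is a connected, simply connected 1-manifold. In particular, the complement of each point of $L$ has exactly two components. See [N], [HR] and [C, Chapter 4].
* **(F2)** The fundamental group of a connected orientable surface is left-orderable. See [BRW, Theorem 1.4].

## 2. The formula

Let $L$ and $G$ be as in Theorem B. The two components of $L\setminus\{p\}$ are the **sides** of $p$. They are open. Since $L$ is connected, each side accumulates at $p$. Hence a side together with $p$ is connected, and the two halves of a chart interval around $p$ lie in different sides. We constantly use the fact that a connected set missing $p$ lies in one side of $p$.

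An **arc** is an injective continuous map from an interval to $L$. It is monotone in charts, so at each interior point $p$ it passes from one side of $p$ to the other. In particular, it is an embedding. Name the sides $L_p^-$ and $L_p^+$ so that positively oriented arcs pass from $L_p^-$ to $L_p^+$.

A **node** is a subset of $L$ that is either a single point or a cataclysm. Each node partitions $L$ into **pieces**, as follows.

* The pieces of $\{p\}$ are $L_p^-$, $\{p\}$ and $L_p^+$.
* Let $\mu$ be a cataclysm and $u\in\mu$. The set $\mu\setminus\{u\}$ lies in one side of $u$. The **branch** $B_u$ of $\mu$ consists of $u$ and its other side. Distinct branches are disjoint: $B_v$ is connected and misses $u$, so it lies in the side of $u$ containing $v$. The pieces of $\mu$ are its branches and the complement of their union.

In both cases, a connected set missing the node lies in a single piece.

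For each node $\nu$, define an antisymmetric function $e_\nu$ on $L\times L$ by

$$
\begin{aligned}
e_{\{p\}}(p,y)=-e_{\{p\}}(y,p)&=\pm\tfrac12 &&\text{if } y\in L_p^{\pm},\\
e_\mu(x,y)=-e_\mu(y,x)&=1 &&\text{if } x\in B_u,\ y\in B_v,\ u<_\mu v,
\end{aligned}
$$

with all other values zero. The order in Theorem B will be

$$
x\prec y\iff m(x,y)>0,\qquad\text{where}\qquad m(x,y)=\sum_{\nu}e_\nu(x,y).
$$

We show below that the sum has only finitely many nonzero terms.

Call $\nu$ a **centre** of $x,y,z$ if these points lie in three different pieces of $\nu$. Then

$$
e_\nu(x,y)+e_\nu(y,z)+e_\nu(z,x)=
\begin{cases}\pm1&\text{if $\nu$ is a centre of $x,y,z$,}\\ 0&\text{otherwise.}\end{cases}
\tag{1}
$$

Indeed, if two of the points share a piece, one term vanishes and the other two cancel. At a centre, the terms are $(\frac12,\frac12,0)$, $(1,0,0)$ or $(1,1,-1)$, up to permutation and overall sign. The last possibility, for three branches, is where we use the transitivity of $<_\mu$.

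## 3. Proof of Theorem B

**Lemma 1.** *Three points $x,y,z$ have at most one centre.*

*Proof.* Let $\nu$ be a centre and let $p$ be any point with $\nu\neq\{p\}$. Then $\nu\setminus\{p\}$ lies in one side $S$ of $p$. The set $L\setminus S$ lies in one piece of $\nu$: it is the branch $B_p$ if $p\in\nu$, and otherwise it is connected and misses $\nu$. Therefore *$S$ contains at least two of $x,y,z$.*

If $\{p\}$ is a centre, neither side of $p$ contains two of the points, so there is no other centre. If cataclysms $\mu$ and $\mu'$ are both centres, then for every $p$ the set $(\mu\cup\mu')\setminus\{p\}$ lies in the side of $p$ containing the majority of $x,y,z$. By maximality, $\mu=\mu\cup\mu'=\mu'$. ∎

For an arc $r:[0,\infty)\to L$ and $t>0$, let $P_t$ be the side of $r(t)$ containing $r([0,t))$. These sets increase with $t$, because $P_t$ is connected and misses $r(t')$ for $t'>t$.

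**Lemma 2.** *If $x$ lies in no $P_t$, then $r(t)$ converges as $t\to\infty$ to a point $v$ such that the image of $r$ lies in a side of $v$ not containing $x$.*

*Proof.* The set $J=r((0,\infty))$ is open and does not contain $x$. Follow a path from $x$ until it first meets $\overline J$, at a point $v$ (possibly $v=x$). This path misses $J$. So $v$, like $x$, lies in no $P_t$, and in particular is not on $r$. Thus $r(t)$ separates $v$ from $r(s)$ whenever $s<t$.

Every chart interval around $v$ contains some $r(s)$, and hence contains $r(t)$ for all $t>s$. So $r(t)\to v$, and $J$ covers one half of a small chart interval around $v$. If $x\ne v$, the path arrives at $v$ through the other half, so $x$ lies in the other side of $v$. ∎

**Lemma 3.** *If $x\ne y$, then $x,y,z$ have a centre for all $z\neq y$ sufficiently near $y$.*

*Proof.* Take a small chart interval around $y$ that misses $x$. Let $r$ be an arc running towards $y$ along either half of it, with $r(t)\to y$. We must find a centre of $x,y,r(t)$ for all large $t$.

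If $x$ lies in some $P_t$, then $\{r(t)\}$ is a centre for all large $t$. Otherwise, take $v$ from Lemma 2. If $v=y$, then $\{y\}$ is a centre.

Suppose $v\neq y$. Since $r(t)$ converges to both points and sides are open, no third point separates them. By Zorn's lemma they lie in a cataclysm $\mu$. The same convergence shows that $r$ lies in the side of $v$ containing $y$, and in the side of $y$ containing $v$. Thus $x\in B_v$ and $y\in B_y$, while $r(t)$ lies in neither branch. So $\mu$ is a centre. ∎

*Proof of Theorem B.*

**Step 1. If a positively oriented arc runs from $y$ to $z$, then $m(y,z)=1$.** The nodes $\{y\}$ and $\{z\}$ contribute $\frac12$ each, and other points contribute nothing. No cataclysm contributes either. An arc meeting distinct branches $B_u$ and $B_v$ would contain $u$ and $v$, and a point of the arc between them would separate them.

**Step 2. For $x\ne y$, the sum $m(x,y)$ has finitely many nonzero terms and is an odd integer.** Fix $x$, and call $y\neq x$ *good* if this holds. Take any $y\neq x$ and any $z\ne y$ sufficiently near $y$. By Lemmas 1 and 3, the points $x,y,z$ have exactly one centre. By (1) and Step 1, only finitely many of the differences $e_\nu(x,z)-e_\nu(x,y)$ are nonzero, and their sum is

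$$m(y,z)\pm1\in\{-2,0,2\}.$$

So goodness is locally constant on $L\setminus\{x\}$. Each side of $x$ is connected and contains a good point by Step 1. Hence every $y\ne x$ is good.

**Step 3. The relation $\prec$ is an invariant linear order.** By Step 2 and antisymmetry, exactly one of $x\prec y$, $x=y$, $y\prec x$ holds. If $x\prec y\prec z$, then summing (1) over all nodes and using Lemma 1 gives

$$m(x,z)\ \ge\ m(x,y)+m(y,z)-1\ \ge\ 1.$$

So $x\prec z$. The function $m$ depends only on the orientation and the orders $<_\mu$, so $\prec$ is $G$-invariant. By Step 1 it increases along positively oriented arcs. ∎

## 4. Proof of Theorem A

A co-orientation of $\mathcal F$ gives $L$ an orientation preserved by $G=\pi_1(M)$. By (F1), Theorem B applies.

**The group.** Fix $\lambda\in L$. By (F1), its stabilizer $H$ is isomorphic to the fundamental group of a leaf of $\mathcal F$. This leaf is orientable, since $M$ is orientable and $\mathcal F$ is co-orientable. By (F2), $H$ has a left order $<_H$. Then

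$$
g<h\iff g\lambda\prec h\lambda,\quad\text{or}\quad g\lambda=h\lambda\ \text{ and }\ 1<_H g^{-1}h
$$

is a left-invariant linear order on $G$.

**The ends.** We show that $m$ is eventually constant along any two inequivalent rays. First,

$$
m(x,y)=m(x,z)\quad\text{if $y$ separates $x$ from $z$ and an arc joins $y$ to $z$.}\tag{2}
$$

Indeed, the centre of $x,y,z$ is $\{y\}$. If $z\in L_y^\pm$, then summing (1) gives $m(x,y)+m(y,z)-m(x,z)=\pm1$, and Step 1 gives $m(y,z)=\pm1$ with the same sign.

For a ray $r$, the sets $P_t$ cover $L$. Otherwise Lemma 2 would let us prolong $r$ through $v$ into the other side of $v$. In particular $r(t)$ has no limit, since every point has a neighbourhood $P_t$ that $r$ eventually avoids.

Let $r$ and $r'$ be inequivalent rays. There are arbitrarily large $T$ with $r(T)$ not on $r'$. Otherwise $r(t)=r'(\varphi(t))$ for large $t$, with $\varphi$ continuous and monotone. Since $r$ has no limit, $\varphi(t)\to\infty$, and the rays would be equivalent.

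Choose such a $T$ with $r'(0)\in P_T$. Then all of $r'$ lies in $P_T$, so (2) gives

$$m(r'(t'),r(t))=m(r'(t'),r(T))\qquad\text{for all } t\ge T \text{ and all } t'.$$

Exchanging the rays gives a corresponding $T'$. For all $t\ge T$ and $t'\ge T'$ we therefore have

$$m(r(t),r'(t'))=m(r(T),r'(T'))\neq0.$$

Thus any two distinct ends have tails such that every point of one precedes every point of the other under $\prec$. Order the ends accordingly. This does not depend on the representatives, because equivalent rays share a tail. Transitivity and $G$-invariance are inherited from $\prec$. ∎

## References

[BRW] S. Boyer, D. Rolfsen and B. Wiest, *Orderable 3-manifold groups*, Ann. Inst. Fourier 55 (2005), 243–288.

[C] D. Calegari, *Foliations and the Geometry of 3-Manifolds*, Oxford University Press, 2007.

[CD] D. Calegari and N. Dunfield, *Laminations and groups of homeomorphisms of the circle*, Invent. Math. 152 (2003), 149–204.

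[CL] M. Camargo-Rios and L. Lu, *Left-orderability of groups acting on bifoliated planes*, arXiv:2405.06169.

[DS] W. Dicks and Z. Šunić, *Orders on trees and free products of left-ordered groups*, arXiv:1405.1676.

[HR] A. Haefliger and G. Reeb, *Variétés (non séparées) à une dimension et structures feuilletées du plan*, Enseign. Math. 3 (1957), 107–125.

[N] S. P. Novikov, *Topology of foliations*, Trans. Moscow Math. Soc. 14 (1965), 268–304.

[Z1] B. Zhao, *Left orderability and taut foliations with orderable cataclysm*, arXiv:2210.04719.

[Z2] B. Zhao, *Left orderability and taut foliations with one-sided branching*, Comment. Math. Helv. 101 (2026), 429–445.
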